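\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\nZ}{\mathbf{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Higher syzygies of tangent surfaces]{Higher syzygies of tangent developable surfaces\\ via Picard bundles}
\author{Claude}
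\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the tangent developable surface of a smooth projective curve of genus $g\ge1$ embedded by a line bundle $L$, in characteristic zero. Park proved that $T$ is arithmetically normal if $\deg L\ge 4g+3$. We prove that $T$ satisfies property $N_p$ if $\deg L\ge 4g+3+4p$, and that $\deg L\ge 4g+3+3p$ suffices if $L$ is general or $g\le 2p+3$. The second bound is sharp for $p=0$ in every genus, and for every $p$ in genus one. This confirms, and for $g\ge3$ goes beyond, Park's predictions on the vanishing of weight-two syzygies of $T$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $\kk$ of characteristic zero, embedded in $\nP^r$ by the complete linear system of a line bundle $L$ of degree $d$. Recall that property $N_0$ means arithmetic normality, $N_1$ means that in addition the ideal is generated by quadrics, $N_2$ means that moreover the relations among these quadrics are generated by linear ones, and so on. By Green's theorem \cite{Green}, the curve $C$ satisfies $N_p$ when $d\ge 2g+1+p$. Ein--Niu--Park \cite{ENP} proved the corresponding theorem for the secant varieties of $C$.

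\medskip

Between the curve and its secant variety lies the \emph{tangent developable surface} $T\subseteq\nP^r$, the union of the tangent lines of $C$. For $g=0$, Aprodu--Farkas--Papadima--Raicu--Weyman \cite{AFPRW1} showed that $T$ satisfies $N_p$ when $d\ge 2p+3$. This gives a proof of Green's conjecture for general curves, first established by Voisin. Park \cite{Park} found a short geometric proof of their theorem and began the study of the case $g\ge1$, where $T$ is no longer arithmetically Cohen--Macaulay. Using a theorem of Bertram--Ein--Lazarsfeld \cite{BEL} on Gaussian maps, he proved that $T$ satisfies $N_0$ when $d\ge 4g+3$ \cite[Theorem 1.3]{Park}. On the basis of computer experiments, he predicted in \cite[Remark 4.6]{Park} that $K_{p,2}(T,\sO_T(1))=0$ for $d\ge 3p+7$ when $g=1$, and he suggested $d\ge 4g+3+(g+1)p$ as a tentative bound in general. We are not aware of an effective bound in the literature for any $p\ge1$. Our main result gives one in which the coefficient of $p$ does not depend on the genus.

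\begin{theorem}\label{thm:main}
Let $C$ be any smooth projective curve of genus $g\ge1$, let $L$ be a line bundle of degree $d$ on $C$, and let $p\ge0$. The tangent developable surface $T\subseteq\nP^r$ satisfies property $N_p$ in each of the following cases:
\begin{enumerate}
\item $d\ge 4g+3+4p$;
\item $d\ge 4g+3+3p$ and $d\ge 5g+p$ (the second inequality follows from the first if $g\le 2p+3$);
\item $d\ge 4g+3+3p$ and $L$ is general in $\Pic^d(C)$.
\end{enumerate}
\end{theorem}

For $p=0$, case (1) is Park's theorem. Case (2) proves his prediction for $g=1$ and his tentative bound for $g=2$. Case (1) proves the tentative bound for $g=3$ and improves it for $g\ge4$.

The constant $4g+3$ is optimal for $p=0$, since $T$ is not arithmetically normal when $d=4g+2$ and $C$ is elliptic or hyperelliptic \cite[Remark 4.4]{Park}. The next theorem shows that the bound $4g+3+3p$ is also optimal for every $p$ in genus one, while in higher genus it can be lowered once $p$ is large.

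\begin{theorem}\label{thm:sharp}
Let $g\ge1$ and $p\ge0$.
\begin{enumerate}
\item If $g=1$ and $d=3p+6$, then $K_{p,2}(T,\sO_T(1))\ne0$.
\item If $p\ge 4g^2$ and $d\ge 3g+4+3p$, then $T$ satisfies property $N_p$.
\end{enumerate}
\end{theorem}

Two questions remain open. First, we expect that $d\ge 4g+3+3p$ always implies $N_p$. Theorem \ref{thm:main} proves this for $g\le5$, and in general it leaves open only special $L$ in the range $1\le p\le (g-4)/2$, $d<\min\{4g+3+4p,\,5g+p\}$ (see Remark \ref{rem:gap}). Second, for fixed $g\ge2$ we do not determine the optimal coefficient of $p$ as $p\to\infty$. It lies between $2$ and $3$ (see Remark \ref{rem:betti}).

\medskip

The proof has three steps. Put $n:=p+2$, and let $C_n$ be the symmetric product of $C$. We first construct a vector bundle $\sF$ of rank $n-1$ on $C_n$, independent of $L$, such that
$$
K_{p,2}(T,\sO_T(1))=H^1(C_n,\sF\otimes N_L),
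$$
where $N_L$ is the determinant of the tautological bundle of $L$. The use of symmetric products follows Voisin \cite{Voisin} and Ein--Lazarsfeld \cite{EL}. For $g=0$, the bundle $\sF$ is a twist of the kernel bundle in \cite[Lemma 3.2]{Park}; compare also the Gaussian Koszul modules of \cite{AFRW}.

Next, we embed $\sF$ in the bundle $\sW$ with fibers $H^1(C,\sO_C(-2\xi))$, $\xi\in C_n$, and resolve $\sF$ by a Buchsbaum--Rim complex. On projective spaces and their products, this device is the basis of the vanishing theorems for Koszul modules in \cite{AFPRW1,AFPRW2,RS}.

Finally, we replace the projective space calculations of those papers by calculations on the Jacobian, where $\sW$ becomes a Picard bundle pulled back by multiplication by $2$. We use the Fourier--Mukai and generic vanishing techniques of \cite{Mukai,PP} in an elementary form. The problem becomes one of bounding the dimension of the family of divisors $x_1+\cdots+x_\alpha+2y_1+\cdots+2y_q$ in a fixed linear system. The three cases of Theorem \ref{thm:main} come from three such bounds. A reduction to dimension estimates of a similar kind appears in the work of Niu--Park \cite{NP} on the gonality conjecture.

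\medskip

Section \ref{sec:prelim} collects the facts we need and constructs $\sF$. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

From now on $g\ge1$ and $d\ge 2g+3$. We put $V:=H^0(C,L)$, so $r=d-g$. Line bundles on $C$ are written additively, and $K$ is the canonical bundle. Since $\operatorname{char}(\kk)=0$, symmetric and exterior powers are direct summands of tensor powers.

\subsection{Syzygies}
Write $K_{p,q}(T):=K_{p,q}(T,\sO_T(1))$ for Koszul cohomology and $\kappa_{p,q}$ for its dimension. Property $N_p$ says that $K_{i,q}(T)=0$ for $i\le p$ and $q\ge2$. Let $M$ be the kernel of $V\otimes\sO_T\to\sO_T(1)$. We use the following facts from \cite[Section 4]{Park}, in particular Lemma 4.1 and Proposition 4.3 there: $H^0(T,\sO_T(1))=V$, $H^i(T,\sO_T(j))=0$ for $i,j>0$, and $K_{p,3}(T)=0$ for $p\le r-3$. By \cite[Proposition 2.1]{Park},
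\begin{equation}\label{eq:koszul}
K_{p,q}(T)=H^{q-1}\big(T,\wedge^{p+q-1}M\otimes\sO_T(1)\big)\quad\text{for } q\ge2.
\end{equation}
In particular $K_{p,q}(T)=0$ for $q\ge4$. Hence, for $p\le r-3$, property $N_p$ is equivalent to the vanishing of $K_{i,2}(T)$ for all $i\le p$.

\subsection{Symmetric products}
Let $D\subseteq C_n\times C$ be the universal divisor, and let $\pr_1,\pr_2$ be the projections. For a line bundle $B$ on $C$, let $T_B$ be the line bundle on $C_n$ obtained by descending $B^{\boxtimes n}$, and put
$$
E_B:=\pr_{1*}(\pr_2^*B|_D),\qquad N_B:=\det E_B.
$$
Then $T_{B+B'}=T_B\otimes T_{B'}$ and $N_{B+B'}=N_B\otimes T_{B'}$. For $y\in C$, the divisor $X_y:=y+C_{n-1}$ satisfies $\sO(X_y)=T_y=\sO(D)|_{C_n\times\{y\}}$. If $H^1(C,B)=0$, then $H^0(C_n,N_B)=\wedge^nH^0(C,B)$ and $N_B$ has no higher cohomology \cite[Lemma 3.7]{ENP}. Duality for the finite flat map $D\to C_n$ gives $E_K^\vee=\pr_{1*}\sO_D(D)$.

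\subsection{Picard bundles}\label{subsec:picard}
For the standard facts in this subsection, see \cite[Chapter VII]{ACGH}. Fix a point $x_0\in C$ and an integer $m\ge 2g-1$, and put $k:=m-g$. Let $J:=\Pic^m(C)$, with theta class $\theta$, and let $\sP$ be the Poincar\'e bundle on $C\times J$ that is trivial on $\{x_0\}\times J$. The \emph{Picard bundle} $U:=\pr_{J*}\sP$ has rank $k+1$, and $\det U\equiv-\theta$. The Abel--Jacobi map $a\colon C_m\to J$ is the bundle of lines in $U$. Its tautological line bundle is $\sO(-X)$, where $X:=X_{x_0}$, and $\sO(D)$ is the tensor product of the pullbacks of $\sP$ and $\sO(X)$. We have
\begin{equation}\label{eq:push}
\begin{aligned}
a_*\sO(\alpha X)&=S^\alpha U^\vee &&\text{if }\alpha\ge0,\\
R^ka_*\sO(\alpha X)&=S^\beta U\otimes\det U &&\text{if }\beta:=-\alpha-k-1\ge0,
\end{aligned}
\end{equation}
and all other direct images of the bundles $\sO(\alpha X)$ vanish.

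For $y\in C$, put $P_y:=\sP|_{\{y\}\times J}\in\Pic^0(J)$. This extends to a homomorphism $B\mapsto P_B$ from $\Pic(C)$ to $\Pic^0(J)$, which is an isomorphism on $\Pic^0(C)$. On $C_m$ we have $T_B=a^*P_B\otimes\sO((\deg B)X)$.

Let $1\le n\le m$, and let $Z$ be a reduced divisor of degree $m-n$ on $C$. The sheaf
$$
W:=R^1\pr_{J*}\sP^{-2}(2Z)
$$
is locally free of rank $2n+g-1$. Its dual $W^\vee=\pr_{J*}\sP^2(K-2Z)$ is the pullback of the Picard bundle in degree $2g-2+2n$ under $\xi\mapsto 2\xi+K-2Z$. Thus $\det W\equiv4\theta$. On $C_m$ we have
\begin{equation}\label{eq:W}
\wedge^q\big(R^1\pr_{1*}\sO(2Z-2D)\big)\otimes T_B=a^*(\wedge^qW\otimes P_B)\otimes\sO(\alpha X),\qquad \alpha=\deg B-2q.
\end{equation}

\begin{lemma}\label{lem:amplitude}
If $\Theta$ is an ample line bundle on $J$, then $H^c(J,\Theta\otimes S^\beta U\otimes\wedge^\ell W^\vee)=0$ for $c>\beta+\ell$.
\end{lemma}

\begin{proof}
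On $C^{\beta+\ell}\times J$, take the tensor product of $\Theta$, of $\beta$ copies of $\sP$, and of $\ell$ copies of $\sP^2(K-2Z)$, using a different factor $C$ for each copy. By the K\"unneth formula, its cohomology is that of $\Theta\otimes U^{\otimes\beta}\otimes(W^\vee)^{\otimes\ell}$. It is ample on every fiber of the projection to $C^{\beta+\ell}$, so its cohomology is also that of a vector bundle on $C^{\beta+\ell}$.
\end{proof}

\subsection{Tangent developable surfaces}
Let $J^1L$ be the first jet bundle, let $\pi\colon\widetilde T:=\nP(J^1L)\to C$ be the projection, and let $\nu\colon\widetilde T\to T$ be the natural map. The quotient $J^1L\to L$ defines a section $\Gamma\subseteq\widetilde T$, which $\nu$ identifies with $C\subseteq T$. Let $\partial$ be the de Rham differential of $C$. The exact sequence below appears in \cite[Subsection 2.5]{Park}; we need to know the second map explicitly.

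\begin{lemma}\label{lem:local}
The map $\nu$ is a homeomorphism, and there is an exact sequence of $\sO_T$-modules
$$
0\longrightarrow\sO_T\longrightarrow\nu_*\sO_{\widetilde T}\stackrel{\varphi}{\longrightarrow}K\longrightarrow0
$$
such that $\varphi(\pi^*f)=\partial f$ for local functions $f$ on $C$.
\end{lemma}

\begin{proof}
As $d\ge2g+3$, every effective divisor of degree $4$ imposes independent conditions on $V$. Hence distinct tangent lines are disjoint, and $\nu$ is an immersion off $\Gamma$. Near a point of $C$, choose affine coordinates in which $C$ is parametrized by $(f_1(x),\dots,f_r(x))$, with $f_1=x$, $f_2=x^2+\cdots$, and $f_3=x^3+\cdots$. Then $\nu(x,t)=(f_i(x)+tf_i'(x))_i$ and $\Gamma=\{t=0\}$. With $u:=x+t$, we have
$$
f_i(x)+tf_i'(x)=f_i(u)-\tfrac12t^2f_i''(u)+\tfrac13t^3f_i'''(u)+\cdots.
$$
These series lie in $\kk[[u,t^2,t^3]]$, and the first three generate its maximal ideal. So this ring is the completed local ring of $T$. Along $\Gamma$, the kernel of the differential of $\nu$ is spanned by $\partial_x-\partial_t$, and $\pi$ identifies it with the tangent bundle of $C$. Differentiation in this direction defines
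$$
\varphi(F):=(\partial_xF-\partial_tF)|_{t=0}\,dx.
$$
Up to sign, this is the coefficient of $t$ when $F$ is expanded in $u$ and $t$. The assertions follow.
\end{proof}

We also write $\partial$ for the relative differential of $C_n\times C$ over $C_n$. It sends $\sO(-2D)$ to $\pr_2^*K(-D)$, so it induces an $\sO_{C_n}$-linear map
$$
\partial\colon\pr_{1*}\sO_{2D}\longrightarrow E_K.
$$
At a point of multiplicity $\mu$ of a divisor in $C_n$, this is differentiation $\kk[x]/(x^{2\mu})\to(\kk[x]/(x^\mu))\,dx$, which is surjective. The kernel of $\partial$ is therefore a vector bundle of rank $n$, and it contains the constants as a subbundle. We define
$$
\sF:=\ker(\partial)/\sO_{C_n},
$$
a vector bundle of rank $n-1$.

\begin{proposition}\label{prop:F}
For $n=p+2$, we have $K_{p,2}(T)=H^1(C_n,\sF\otimes N_L)$.
\end{proposition}

\begin{proof}
Put $Q:=\wedge^{n-1}M\otimes\sO_T(1)=(\wedge^nV\otimes\sO_T)/\wedge^nM$. By \eqref{eq:koszul}, $K_{p,2}(T)=H^1(T,Q)$. For $e=1,2$, let $M_e\subseteq V\otimes\sO_C$ be the subbundle with fibers $H^0(C,L-ey)$, $y\in C$, and put $Q_e:=(\wedge^nV\otimes\sO_C)/\wedge^nM_e$. Then $Q|_C=Q_1$. The bundle $\nu^*M$ is an extension of a line bundle of degree $-1$ on the fibers of $\pi$ by $\pi^*M_2$. Hence $R\pi_*\wedge^n\nu^*M=\wedge^nM_2$, and $R\pi_*\nu^*Q=Q_2$. Tensoring the sequence of Lemma \ref{lem:local} with $Q$ and pushing forward along $\pi$, as sheaves of vector spaces, we obtain
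$$
H^1(T,Q)=\mathbf H^1\big(C,\ [Q_2\to K\otimes Q_1]\big).
$$
The complex is in degrees $0,1$. Its differential is induced by $\id_{\wedge^nV}\otimes\partial$, because $\varphi\circ\pi^*=\partial$.

The restriction of $\pr_1^*N_L(-eD)$ to $C_n\times\{y\}$ is $N_{L-ey}$, and $L-ey$ is nonspecial for $e=0,1,2$. Thus $R\pr_{2*}\pr_1^*N_L=\wedge^nV\otimes\sO_C$ and $R\pr_{2*}(\pr_1^*N_L(-eD))=\wedge^nM_e$. It follows that the complex above is the derived pushforward under $\pr_2$ of
$$
\big[\pr_1^*N_L\otimes\sO_{2D}\xrightarrow{\ \id\otimes\partial\ }\pr_1^*N_L\otimes\pr_2^*K|_D\big].
$$
Pushing forward under $\pr_1$ instead, we find $H^1(T,Q)=H^1(C_n,\ker(\partial)\otimes N_L)$. Since $N_L$ has no higher cohomology, this equals $H^1(C_n,\sF\otimes N_L)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $n:=p+2$ and $\sW:=R^1\pr_{1*}\sO(-2D)$, a vector bundle of rank $2n+g-1$ on $C_n$. The exact sequence
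$$
0\longrightarrow\sO_{C_n}\longrightarrow\pr_{1*}\sO_{2D}\longrightarrow\sW\longrightarrow H^1(C,\sO_C)\otimes\sO_{C_n}\longrightarrow0
$$
exhibits $\sF$ as a subbundle of $\sW$. The quotient $\sB:=\sW/\sF$ is an extension of $H^1(C,\sO_C)\otimes\sO_{C_n}$ by $E_K$. Therefore $\det\sB=N_K$, and we have an exact sequence
\begin{equation}\label{eq:B}
0\longrightarrow H^0(C,K)\otimes\sO_{C_n}\longrightarrow\sB^\vee\longrightarrow\pr_{1*}\sO_D(D)\longrightarrow0.
\end{equation}
From $0\to\sB^\vee\to\sW^\vee\to\sF^\vee\to0$ we get a resolution of $\wedge^{n-2}\sF^\vee$ with terms $S^i\sB^\vee\otimes\wedge^{n-2-i}\sW^\vee$. Tensor it with $\det\sF\otimes N_L=\det\sW\otimes T_{L-K}$. Since $\sF=\wedge^{n-2}\sF^\vee\otimes\det\sF$, the result is an exact sequence
\begin{equation}\label{eq:BR}
0\to\sG_{n-2}\to\cdots\to\sG_0\to\sF\otimes N_L\to0,\qquad \sG_i:=S^i\sB^\vee\otimes\wedge^{n+g+1+i}\sW\otimes T_{L-K}.
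\end{equation}
By Proposition \ref{prop:F}, $K_{p,2}(T)=0$ if $H^{i+1}(C_n,\sG_i)=0$ for all $0\le i\le n-2$.

On $C_n\times C^j$, let $D^1,\dots,D^j$ be the pullbacks of $D$ under the $j$ projections to $C_n\times C$. We omit pullbacks from $C_n$ in the notation.

\begin{lemma}\label{lem:reduce}
Fix $0\le i\le n-2$, and put $q:=n+g+1+i$. Suppose that for every $0\le j\le i$,
\begin{equation}\label{eq:goal}
H^c\big(C_n\times C^j,\ \wedge^q\sW\otimes T_{L-K}\otimes\sO(D^1+\cdots+D^j)\big)=0\quad\text{for } c\ge i+1.
\end{equation}
Then $H^c(C_n,\sG_i)=0$ for $c\ge i+1$.
\end{lemma}

\begin{proof}
The bundle $S^i\sB^\vee$ is a summand of $(\sB^\vee)^{\otimes i}$. By \eqref{eq:B}, the latter has a filtration whose quotients are sums of bundles $(\pr_{1*}\sO_D(D))^{\otimes j}$ with $j\le i$. Such a bundle is the pushforward to $C_n$ of the restriction of $\sO(D^1+\cdots+D^j)$ to the complete intersection $D^1\cap\cdots\cap D^j$. The $u$-th term of the Koszul resolution of this restriction is a sum of line bundles $\sO(\sum_{s\in I}D^s)$ with $|I|=j-u$. Tensor such a line bundle with $\wedge^q\sW\otimes T_{L-K}$. By the K\"unneth formula and \eqref{eq:goal} for $j-u$, the product has no cohomology in degrees $\ge i+1+u$, because the $u$ unused factors $C$ raise the degree by at most $u$. The lemma follows.
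\end{proof}

The restriction of the bundle in \eqref{eq:goal} to a fiber over $C^j$ has the form $\wedge^q\sW\otimes T_B$. To control its cohomology we need two dimension estimates. For $\alpha\ge0$, $q\ge g$, and $B\in\Pic^{\alpha+2q}(C)$, put
$$
\Phi_B:=\Big\{(x,y)\in C^\alpha\times C^q\ \Big|\ \sum x_i+2\sum y_i\in|B|\Big\}.
$$
The first estimate is the usual tangent space computation for de Jonqui\`eres divisors (cf. \cite{Ungureanu}).

\begin{lemma}\label{lem:dJ}
$\dim\Phi_B\le\max\{\alpha+q-g,\ g-1\}$.
\end{lemma}

\begin{proof}
A component of $\Phi_B$ lies in a partial diagonal $C^u\subseteq C^{\alpha+q}$ in which its general point $(t_1,\dots,t_u)$ has distinct coordinates. It is contained in a fiber of the map $C^u\to\Pic(C)$, $t\mapsto\sum\mu_it_i$, for some positive integers $\mu_i$. Put $\tau:=\sum t_i$. The differential of this map has rank $g-h^1(\tau)$, so the component has dimension at most $u-g+h^1(\tau)=h^0(\tau)-1$. This equals $u-g$ if $\tau$ is nonspecial, and it is at most $g-1$ otherwise.
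\end{proof}

The second estimate is what allows us to treat every $L$ when $g$ is large compared with $p$.

\begin{lemma}\label{lem:half}
For $b\ge1$, the closed set
$$
Y_b:=\Big\{x\in C^\alpha\ \Big|\ 2G+\sum x_i=B\text{ for some }G\in\Pic^q(C)\text{ with }h^1(G)\ge b\Big\}
$$
has codimension at least $\min\{b,\alpha/2\}$ in $C^\alpha$.
\end{lemma}

\begin{proof}
The pairs $(x,G)$ with $2G+\sum x_i=B$ form a finite \'etale cover of $C^\alpha$. Let $Y$ be a component of the locus $h^1(G)\ge b$ in this cover. Suppose that at a general point of $Y$ exactly $s$ coordinates, say $x_1,\dots,x_s$, differ from all the other coordinates. The remaining ones take at most $(\alpha-s)/2$ distinct values, so the image of $Y$ in $C^{\alpha-s}$ has dimension at most $(\alpha-s)/2$. Let $Y'$ be a component of a general fiber of this projection. It is enough to prove that
\begin{equation}\label{eq:Y'}
\dim Y'\le s-\min\{b,s/2\}.
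\end{equation}
Along $Y'$, the class $2G+x_1+\cdots+x_s$ is constant.

For $e\in\nZ^s$, consider $h^0$ and $h^1$ of $G+\sum_{i\le s}e_ix_i$ at the generic point of $Y'$. For $e=0$ both are at least $b$, as $q\ge g$. Whenever both are positive, their sum is at most $g+1$ by Clifford's theorem. Among the $e$ for which both are positive, choose one that maximizes the sum. Let $A:=G+\sum e_ix_i$ at a general point of $Y'$. Then $h^0(A)+h^1(A)\ge2b$.

For $I\subseteq\{1,\dots,s\}$, let $\rho$ be the rank of $H^0(A)\to\bigoplus_{i\in I}A|_{x_i}$. Subtracting $\sum_{i\in I}x_i$ from $A$ changes $h^0+h^1$ by $|I|-2\rho$. If $\rho<h^0(A)$, then $h^0$ and $h^1$ both remain positive, so maximality gives $\rho\ge|I|/2$. Hence
$$
\rho\ge\min\{h^0(A),|I|/2\},
$$
and the same holds with $K-A$ in place of $A$. Taking $|I|=1$, we see that each of $A$ and $K-A$ has a section vanishing at none of $x_1,\dots,x_s$. Taking $|I|=s$ and multiplying by these sections, we see that the composition
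$$
\mu\colon H^0(A)\otimes H^0(K-A)\longrightarrow H^0(K)\longrightarrow\bigoplus_{i\le s}K|_{x_i}
$$
has rank at least $\min\{\max\{h^0(A),h^1(A)\},\,s/2\}\ge\min\{b,s/2\}$.

A tangent vector to $Y'$ at a general point is determined by its image $(v_1,\dots,v_s)$ in the tangent space of $C^s$. It induces the first-order deformation of $A$ whose class in $H^1(\sO_C)=H^0(K)^\vee$ is
$$
\omega\longmapsto\sum_{i\le s}\big(e_i-\tfrac12\big)\,\omega(v_i).
$$
Since $h^0(A)$ is constant on a dense open subset of $Y'$, all sections of $A$ extend along this deformation. So its class annihilates the image of the Petri map $H^0(A)\otimes H^0(K-A)\to H^0(K)$ \cite[Chapter IV, \S4]{ACGH}. That is, $((e_i-\frac12)v_i)_i$ annihilates the image of $\mu$. The numbers $e_i-\frac12$ are nonzero, and \eqref{eq:Y'} follows.
\end{proof}

We now apply these estimates on the Jacobian, with the notation of Subsection \ref{subsec:picard}.

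\begin{lemma}\label{lem:J}
Let $\alpha\ge0$, $q\ge g$, $\ell:=2n+g-1-q\ge0$, and $B\in\Pic^{\alpha+2q}(C)$. Suppose that
$$
H^c(J,S^\alpha U^\vee\otimes\wedge^qW\otimes P_B)\ne0
$$
for some $c\ge1$. Then
$$
\text{\rm(a) } \dim\Phi_B\ge\alpha+q-g+c,\qquad \text{\rm(b) } \alpha+q+c<2g,\qquad \text{\rm(c) } \alpha+2c\le2\ell.
$$
\end{lemma}

\begin{proof}
By duality, $U^\vee=R^1\pr_{J*}\sP^{-1}(K)$. Neither $\sP^{-1}(K)$ nor $\sP^{-2}(2Z)$ has sections on the fibers over $J$. On $C^\alpha\times C^q\times J$, let $\sL$ be the tensor product of $P_B$, of $\alpha$ copies of $\sP^{-1}(K)$, and of $q$ copies of $\sP^{-2}(2Z)$, one for each factor $C$. By the K\"unneth formula,
$$
H^{c+\alpha+q}(\sL)=H^c\big(J,(U^\vee)^{\otimes\alpha}\otimes W^{\otimes q}\otimes P_B\big)\ne0.
$$
The restriction of $\sL$ to $\{(x,y)\}\times J$ is $P_{B-\sum x_i-2\sum y_i}$, which has no cohomology unless $(x,y)\in\Phi_B$. So the direct images of $\sL$ on $C^\alpha\times C^q$ are supported on $\Phi_B$, and they vanish in degrees $>g$. The Leray spectral sequence gives $c+\alpha+q\le\dim\Phi_B+g$. This is (a), and (b) follows from (a) and Lemma \ref{lem:dJ}.

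For (c), consider on $C^\alpha\times J$ the tensor product of $\wedge^qW\otimes P_B$ with $\alpha$ copies of $\sP^{-1}(K)$. As above, it has nonzero cohomology in degree $c+\alpha$. Let $R^b$ be its $b$-th direct image on $C^\alpha$. Then $H^{c+\alpha-b}(C^\alpha,R^b)\ne0$ for some $b$, and necessarily $b\ge c\ge1$. If $x$ lies in the support of $R^b$, then by cohomology and base change
$$
H^b(J,\wedge^qW\otimes P_{B'})\ne0,\qquad B':=B-\textstyle\sum x_i.
$$
Since $\wedge^qW=\wedge^\ell W^\vee\otimes\det W$ and $\det W$ is ample, Lemma \ref{lem:amplitude} gives $b\le\ell$. Moreover, (a) with $\alpha=0$ shows that $\{y\in C^q\mid 2\sum y_i\in|B'|\}$ has dimension at least $q-g+b$. There are only finitely many $G$ with $2G=B'$, so one of them has $\dim|G|\ge q-g+b$, that is, $h^1(G)\ge b$. Thus $R^b$ is supported on $Y_b$. By Lemma \ref{lem:half},
$$
c+\alpha-b\le\alpha-\min\{b,\alpha/2\}.
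$$
As $c\ge1$, the minimum must be $\alpha/2$. Hence $c\le b-\alpha/2\le\ell-\alpha/2$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $q\ge g$ and $\ell:=2n+g-1-q\ge0$. Let $c\ge1$ and $\alpha$ be integers with $\alpha+c\ge\ell$. Then the closed set
$$
\big\{B\in\Pic^{\alpha+2q}(C)\ \big|\ H^c(C_n,\wedge^q\sW\otimes T_B)\ne0\big\}
$$
has codimension at least $c$. It is empty if $\alpha+2c>2\ell$ or if $\alpha+q+c\ge2g$.
\end{proposition}

\begin{proof}
Choose $m\ge\max\{n,2g-1\}$ and a reduced divisor $Z$ of degree $m-n$. Adding $Z$ identifies $C_n$ with the complete intersection of the divisors $X_z\subseteq C_m$, $z\in Z$. The bundle $\sW_Z:=R^1\pr_{1*}\sO(2Z-2D)$ on $C_m$ restricts to $\sW$, and $T_B$ restricts to $T_B$. By the Koszul resolution of $\sO_{C_n}$, if $H^c(C_n,\wedge^q\sW\otimes T_B)\ne0$, then
$$
H^{c+u}(C_m,\wedge^q\sW_Z\otimes T_{B-Z'})\ne0
$$
for one of the finitely many divisors $0\le Z'\le Z$, where $u=\deg Z'$. Replacing $(\alpha,c)$ by $(\alpha-u,c+u)$ preserves $\alpha+c$ and does not decrease $c$ or $\alpha+2c$. It is therefore enough to prove the assertions for the groups $H^c(C_m,\wedge^q\sW_Z\otimes T_B)$. We compute them using \eqref{eq:push} and \eqref{eq:W}.

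If $-k\le\alpha<0$, they vanish. If $\beta=-\alpha-k-1\ge0$, the group is
$$
H^{c-k}(J,\Theta\otimes S^\beta U\otimes\wedge^\ell W^\vee),\qquad \Theta:=\det U\otimes\det W\otimes P_B\equiv3\theta.
$$
The hypothesis $\alpha+c\ge\ell$ says exactly that $c-k>\beta+\ell$, so this group vanishes by Lemma \ref{lem:amplitude}.

If $\alpha\ge0$, the group is the one in Lemma \ref{lem:J}. The emptiness statements follow from (b) and (c). By (a), the group can be nonzero only if the fiber $\Phi_B$ of the map $C^{\alpha+q}\to\Pic^{\alpha+2q}(C)$ has dimension at least $\alpha+q-g+c$. Such $B$ form a set of dimension at most $g-c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In all three cases $p\le r-3$, and the inequalities on $d$ persist when $p$ is decreased. So it suffices to prove $K_{p,2}(T)=0$. By \eqref{eq:BR} and Lemma \ref{lem:reduce}, we need \eqref{eq:goal} for $0\le j\le i\le n-2$.

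Let $R^b$ be the $b$-th direct image on $C^j$ of the bundle in \eqref{eq:goal}. It is supported on the set of $y\in C^j$ such that
$$
H^b(C_n,\wedge^q\sW\otimes T_{L-K+y_1+\cdots+y_j})\ne0.
$$
In the notation of Proposition \ref{prop:key}, we have
$$
q=n+g+1+i,\qquad \ell=n-2-i,\qquad \alpha=d-4g-2n-2i+j.
$$
The sheaves $R^b$ with $b\le i-j$ contribute only to cohomology in degrees $\le i$. For $b\ge i-j+1$, we compute, using $n=p+2$ and $j\le i$, that
\begin{align*}
\alpha+b-\ell&\ge d-(4g+3+3p),\\
\alpha+2b-2\ell&> d-(4g+3+4p),\\
\alpha+q+b-2g&\ge d-(5g+p).
\end{align*}
By the first line, Proposition \ref{prop:key} applies with $c=b$ in all three cases. In cases (1) and (2), the second and third lines respectively show that $R^b=0$. This proves \eqref{eq:goal}.

In case (3), Proposition \ref{prop:key} shows that the pairs $(L,y)\in\Pic^d(C)\times C^j$ for which the group above is nonzero form a set of dimension at most $g+j-b$. For general $L$, the support of $R^b$ therefore has dimension at most $j-b$. So $R^b$ contributes only to degrees $\le j\le i$, and \eqref{eq:goal} holds again.
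\end{proof}

\begin{remark}\label{rem:gap}
The coefficient $4$ in Theorem \ref{thm:main}(1) comes from the term $\alpha/2$ in Lemma \ref{lem:half}, and this term cannot be improved. Indeed, if $\alpha$ is even and $B=2G_0$ with $h^1(G_0)\ge b$, then $Y_b$ contains all points $(x_1,x_1,x_2,x_2,\dots)$. A proof of the bound $4g+3+3p$ for all $L$ and all $g$ would thus need an additional idea.
\end{remark}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section $n\ge2g-1$. We take $m=n$ and $Z=0$ in Subsection \ref{subsec:picard}, so that $k=n-g$ and $\sE:=\pr_{1*}\sO(D)=a^*U\otimes\sO(X)$. For $0\le j\le i\le n-2$, we keep the notation
$$
q=n+g+1+i,\qquad \ell=n-2-i,\qquad \alpha=d-4g-2n-2i+j.
$$

\begin{lemma}\label{lem:large}
If $\alpha\ge-k$, then \eqref{eq:goal} holds for the pair $(i,j)$.
\end{lemma}

\begin{proof}
The restriction of the bundle in \eqref{eq:goal} to a fiber over $C^j$ has the form \eqref{eq:W}. If $-k\le\alpha<0$, it has no cohomology. If $\alpha\ge0$, it has no higher cohomology by Lemma \ref{lem:J}(b), since $q\ge2g$. Hence the groups in \eqref{eq:goal} vanish for $c>j$.
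\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Here $g=1$, $d=3n$, and $k=n-1$. For $i\le n-3$ we have $\alpha\ge2-n$, so Lemmas \ref{lem:reduce} and \ref{lem:large} give $H^c(\sG_i)=0$ for $c\ge i+1$. By Proposition \ref{prop:F} and \eqref{eq:BR},
$$
K_{p,2}(T)=H^{n-1}(C_n,S^{n-2}\sB^\vee\otimes\sL),\qquad \sL:=\det\sW\otimes T_L=a^*(\det W\otimes P_L)\otimes\sO(-nX).
$$
The line bundle $\det U\otimes\det W\otimes P_L$ has degree $3$ on the elliptic curve $J$. By \eqref{eq:push}, the only nonzero cohomology group of $\sL$ is $H^{n-1}$, of dimension $3$. Also $S^e\sE\otimes\sL$ has no cohomology for $1\le e\le n-1$. Put $\overline{\sE}:=\sE/\sO_{C_n}$. From the sequences $0\to S^{e-1}\sE\to S^e\sE\to S^e\overline{\sE}\to0$, the only nonzero cohomology group of $\overline{\sE}\otimes\sL$ is $H^{n-2}$, of dimension $3$, and $S^e\overline{\sE}\otimes\sL$ has no cohomology for $2\le e\le n-2$.

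The bundle $\pr_{1*}\sO_D(D)$ is an extension of $\sO_{C_n}$ by $\overline{\sE}$. By \eqref{eq:B}, $\sB^\vee$ has a filtration with quotients $\sO_{C_n},\overline{\sE},\sO_{C_n}$. So $S^{n-2}\sB^\vee$ has a filtration with quotients $S^e\overline{\sE}$, $0\le e\le n-2$, where $S^e\overline{\sE}$ occurs $n-1-e$ times. Therefore $S^{n-2}\sB^\vee\otimes\sL$ has cohomology only in degrees $n-2$ and $n-1$, and
$$
h^{n-1}-h^{n-2}=3(n-1)-3(n-2)=3.
$$
In particular $K_{p,2}(T)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
We must show that $K_{p',2}(T)=0$ for $0\le p'\le p$. If $p'\le p-g$, this follows from Theorem \ref{thm:main}(2). Otherwise put $n:=p'+2$, so that $n>4g^2-g$ and $d\ge3n+3g-2$. We verify \eqref{eq:goal}. By Lemma \ref{lem:large}, we may assume that $\beta=-\alpha-k-1\ge0$. Then
$$
\beta+j+2\ell=3n+5g-5-d\le2g-3.
$$
In particular $\ell\le g-2$, so $c\ge i+1=n-1-\ell>k$. Pushing forward first to $C_n$ and then to $J$, we identify the group in \eqref{eq:goal} with
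$$
H^{c-k}(J,\Theta\otimes U^{\otimes j}\otimes S^\beta U\otimes\wedge^\ell W^\vee),\qquad\Theta\equiv3\theta.
$$
Put $w:=j+\beta+\ell\le2g-3$. If $w=0$, the group vanishes because $\Theta$ is ample. If $w>0$, then as in Lemma \ref{lem:amplitude} it is a summand of $H^{c-k}(C^w\times J,\sL)$. Here $\sL$ is the tensor product of $\Theta$ and $w$ line bundles, each a pullback of $\sP$ or of $\sP^2(K)$.

On $C\times J$, let $f$ be the class of $\{x_0\}\times J$, and write $\sP\equiv nf+\gamma$. For every integer $s$, the class $\theta+s\gamma+s^2gf$ is nef, being the pullback of $\theta$ under one of the two maps $(y,\xi)\mapsto\xi\pm s(y-x_0)$. Using a subscript $t$ for the $t$-th factor $C$, we have $\sL\equiv3\theta+\sum_t(e_tf_t+\lambda_t\gamma_t)$, where $(e_t,\lambda_t)$ is $(n,1)$ or $(2n+2g-2,2)$. Hence
$$
\sL\otimes\omega_{C^w\times J}^{-1}\equiv2\theta+\frac1w\sum_t\big(\theta+\lambda_tw\gamma_t+\lambda_t^2w^2gf_t\big)+\sum_t\big(e_t-2g+2-\lambda_t^2wg\big)f_t.
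$$
The coefficients in the last sum are positive, since $w\le2g-3$ and $n>4g^2-g$. So this class is ample. As $c-k>0$, Kodaira vanishing completes the proof.
\end{proof}

\begin{remark}\label{rem:betti}
Suppose that $d\ge4g+3$. The Hilbert function of $T$ is $(d+g-1)t^2+2-2g$ for $t\ge1$ \cite[Corollary 4.5]{Park}. Expanding the Hilbert series gives, for $0\le p\le r-2$,
$$
\kappa_{p+1,1}-\kappa_{p,2}=(d+g-1)\left[\binom{r-2}{p+1}-\binom{r-2}{p}\right]+(2g-2)\binom{r}{p+2}-(2g-1)\binom{r+1}{p+2}.
$$
Under the hypotheses of Theorem \ref{thm:main}, this determines $\kappa_{1,1},\dots,\kappa_{p+1,1}$. The right-hand side is negative when $r\le2p+3$, so property $N_p$ requires $d\ge2p+g+4$. Thus, for a fixed curve of genus $g\ge2$ and $p\ge4g^2$, the least degree from which $N_p$ always holds lies between $2p+g+4$ and $3p+3g+4$. It would be interesting to determine its growth in $p$.
\end{remark}

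\end{document}
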